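# The linearised Euler equations in quantum lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-point functions of quantum spin lattices with finite range interactions at the Euler scale, where time and wavelength go to infinity at the same rate. Hydrodynamics predicts that they converge, and that the limit solves a closed linear equation on the space of conserved charges. Earlier general results are stated in terms of Banach limits, because convergence was not known even in the Cesàro sense. We show that the limit exists, in any dimension, in every invariant state whose correlations decay summably outside a light-cone. For KMS states, at every non-zero temperature in one dimension and at high temperature in any dimension, we also show that the limit is a unitary evolution on the Hilbert space of conserved charges, generated by bounded self-adjoint flux Jacobians. These are the linearised Euler equations. No assumption of integrability, chaos or decay in time-like directions is made.

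## 1 Introduction

This paper is about the large-scale correlations of quantum spin lattices with finite range interactions, in any dimension $D$. We use the $C^*$ algebra formulation of statistical mechanics [10].

Let $S_{a,b}(k,t)$ be the spatial Fourier transform of the connected correlation function of two local observables. Hydrodynamics [4] predicts that, as $t\to\infty$ and up to averaging over fast oscillations,
$$S_{a,b}(\kappa/t,t)\longrightarrow\langle Pa,e^{i\kappa\cdot A}Pb\rangle_0 .\tag{1.1}$$
Here $P$ projects onto the extensive conserved charges, and $A=(A_1,\dots,A_D)$ are the flux Jacobians. **We prove (1.1) for every finite range interaction, at all non-zero temperatures if $D=1$ and at high temperatures if $D\ge2$.** The existence of the limit is proved under space-like clustering alone.

The closest earlier work is by Doyon [3]. For quantum chains he constructed the space of charges and proved that Euler-scale correlations depend only on $Pa$ and $Pb$. This projection theorem was extended to all $D$ in [2]. The limit in [3] is a Banach limit, and its existence, in the ordinary or in any Cesàro sense, is left open there. An Euler equation is also derived in [3] for local conserved densities, but it is not known to close, as a projected current need not be local. Among interacting classical systems, results of type (1.1) are known for hard rods [5] and the Toda lattice [7], using integrability, and for chains with conservative noise [6].

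Our starting point is the almost everywhere ergodicity theorem of Ampelogiannis and Doyon [1]. Its proof uses the group law of space-time translations to turn space-like clustering into orthogonality relations, and von Neumann's ergodic theorem to reach the inside of the light-cone. We apply this idea to space-like wedges instead of single rays. The orthogonality relations then define a position operator that moves with bounded velocity, and von Neumann's theorem averages this velocity. To identify the limit in KMS states, we construct position operators on the GNS space itself.

We do not determine the space of conserved charges of any given model. That is a separate problem, and it remains open.

Section 2 gives the set-up and Section 3 the precise statements. Section 4 contains three general lemmata. The existence of the limit is proved in Section 5. The Euler equations are proved in Section 6, using the position operators constructed in Sections 7 and 8.

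## 2 The set-up

We equip $\mathbb Z^D$ with the $l_1$ norm and attach to each site the algebra $M_N(\mathbb C)$, $N\ge2$. We write $\mathfrak U$ for the quasi-local algebra, $\mathfrak U_\Lambda$ for the observables supported in $\Lambda$, and $\iota_x$ for translations. The time evolution $\tau$ comes from a translation invariant interaction $\Phi$ of finite range $R$. Its generator on local observables is $\delta a=i\sum_Z[\Phi(Z),a]$, and $\|\delta^na\|\le C_aC^nn!$ [10, Section 6.2].

Let $\omega$ be a state invariant under $\iota$ and $\tau$. In its GNS space $H$, with cyclic vector $\Omega$, these are implemented by unitaries $T_x$ and $U_t=e^{itL}$. Put
$$H_\perp=\Omega^\perp,\qquad \hat a=a\Omega-\omega(a)\Omega .$$
We call $\hat a$ a local vector if $a$ is local. Inner products are antilinear on the left.

**Definition 2.1 (Space-like clustering).** An invariant state is *space-like clustering* if for all local $a,b$ there are $c,C>0$ and $p>D+1$ such that
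$$|\langle\hat a,T_xU_t\hat b\rangle|\le C(1+|x|)^{-p}\qquad\text{whenever }|x|\ge c|t| .\tag{2.1}$$

For large $c$ and $|x|\ge c|t|$, the Lieb-Robinson bound [9] approximates $\tau_tb$, with an error exponentially small in $|x|$, by an observable supported in the ball of radius $|x|/2$. Hence uniform exponential clustering in space implies (2.1).

For vectors with summable spatial correlations, define
$$\langle u,v\rangle_k=\sum_xe^{ik\cdot x}\langle u,T_xv\rangle=\lim_\Lambda\frac1{|\Lambda|}\Big\langle\sum_{x\in\Lambda}e^{ik\cdot x}T_xu,\sum_{x\in\Lambda}e^{ik\cdot x}T_xv\Big\rangle ,\tag{2.2}$$
the limit being along cubes. This form is positive semi-definite and invariant under $U_t$. We set
$$S_{a,b}(k,t)=\langle\hat a,U_t\hat b\rangle_k .$$
By the Cauchy-Schwarz inequality, $S_{a,b}$ is bounded uniformly in $k$ and $t$. A local $q$ is a *conserved density* if $\|U_t\hat q-\hat q\|_0=0$ for all $t$.

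**Definition 2.2 (Euler limit).** For $m\in\mathbb N$ let
$$\bar S^m_{a,b}(\kappa,t)=\frac1m\int_0^mS_{a,b}(\kappa/t,t+s)\,ds .$$
A number $S^{\rm Eul}_{a,b}(\kappa)$ is the *Euler limit* if
$$\lim_{m\to\infty}\limsup_{t\to\infty}\big|\bar S^m_{a,b}(\kappa,t)-S^{\rm Eul}_{a,b}(\kappa)\big|=0 .$$

Some averaging is needed for general observables, as independent spins precessing in a magnetic field show.

**Definition 2.3 (Admissible KMS state).** Let $\Psi$ be a translation invariant interaction of finite range, and let $\sigma$ be the dynamics of $\beta\Psi$. An invariant state is an *admissible KMS state* if it is $(\sigma,1)$-KMS, that is $\omega(a\sigma_i(b))=\omega(ba)$ for analytic $b$, and either

- $D=1$ and $0\le\beta<\infty$, or
- $D\ge2$ and $0\le\beta\le\beta_0$, where $\beta_0=\beta_0(\Psi)>0$ is fixed in Section 8.

The choice $\Psi=\Phi$ gives thermal states. Other choices give generalised Gibbs ensembles.

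## 3 Overview of the main results

### 3.1 Results for space-like clustering states

**Theorem 3.1 (Existence of the Euler limit).** *Let $\omega$ be space-like clustering. For all local $a,b$ and all $\kappa\in\mathbb R^D$ the Euler limit exists, and*
$$\lim_{T\to\infty}\frac1T\int_0^TS_{a,b}(\kappa/t,t)\,dt=S^{\rm Eul}_{a,b}(\kappa).\tag{3.1}$$
*If $a$ or $b$ is a conserved density, no averaging is needed:*
$$\lim_{t\to\infty}S_{a,b}(\kappa/t,t)=S^{\rm Eul}_{a,b}(\kappa).\tag{3.2}$$

### 3.2 Results for KMS states

Following [3], the space $H_0$ of extensive observables is the completion of the local vectors under $\|\cdot\|_0$, modulo null vectors. In an admissible KMS state, $U_t$ induces a strongly continuous unitary group on $H_0$ (see Section 6). Its fixed vectors form the space $\mathcal Q$ of *conserved charges*, and $P$ is the projection onto $\mathcal Q$.

**Theorem 3.2 (Linearised Euler equations).** *An admissible KMS state is space-like clustering. There are unique bounded self-adjoint operators $A_1,\dots,A_D$ on $\mathcal Q$ such that, for all local $a,b$ and all $\kappa\in\mathbb R^D$,*
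$$S^{\rm Eul}_{a,b}(\kappa)=\langle P\hat a,e^{i\kappa\cdot A}P\hat b\rangle_0 .\tag{3.3}$$
*If local observables satisfy the continuity equation*
$$\delta q+\sum_{l=1}^D(\iota_{e_l}j_l-j_l)=0,\tag{3.4}$$
*then $\hat q\in\mathcal Q$ and $A_l\hat q=P\hat j_l$.*

At macroscopic time $t$ the correlations of charges are thus given by $\mathsf S=e^{it\kappa\cdot A}$, which solves $\partial_t\mathsf S=i\kappa\cdot A\,\mathsf S$. **The equation closes on $\mathcal Q$, whether or not local charges span this space.**

**Corollary 3.3 (Rays and transported charge).** *In Theorem 3.2 let $D=1$, and let $q,j$ satisfy (3.4). For every local $a$ and every Schwartz function $\varphi$,*
$$\lim_{t\to\infty}\sum_x\varphi(x/t)\langle\hat a,T_xU_t\hat q\rangle=\langle P\hat a,\varphi(A)\hat q\rangle_0 .\tag{3.5}$$
*Moreover,*
$$\lim_{t\to\infty}\frac1t\Big\|\int_0^tU_s\hat j\,ds\Big\|^2=\langle\hat q,|A|\hat q\rangle_0 .\tag{3.6}$$

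By (3.5), disjoint sets of rays are carried by orthogonal spectral subspaces of $A$, and only countably many rays can carry a sharp peak. This is the hydrodynamic counterpart of the orthogonality of rays in [1]. Equation (3.6) is the formula for the Drude self-weight predicted by hydrodynamics [8].

### 3.3 Euler limits taking account of oscillations

**Theorem 3.4.** *Fix $(k_0,\nu)\in\mathbb R^D\times\mathbb R$ and replace $S_{a,b}(k,t)$ by $e^{-i\nu t}S_{a,b}(k_0+k,t)$. In a space-like clustering state the Euler limit still exists and (3.1) holds. In an admissible KMS state (3.3) holds, with $\langle\cdot,\cdot\rangle_{k_0}$ in place of $\langle\cdot,\cdot\rangle_0$, and with $\mathcal Q$ the subspace on which $U_t=e^{i\nu t}$ for all $t$.*

## 4 Averaging at long wavelengths

In the first two lemmata the state is space-like clustering and $S=S_{a,b}$.

**Lemma 4.1.** *As $t\to\infty$, uniformly in $k,k'$,*
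$$|S(k,t)-S(k',t)|\le Ct|k-k'|+o(1).$$

*Proof.* By (2.1), restricting the sum in (2.2) to $|x|\le ct$ changes $S$ by $o(1)$, uniformly in $k$. What remains is a uniformly bounded trigonometric polynomial of degree at most $ct$ in each variable. Bernstein's inequality bounds its gradient by $Ct$. ∎

**Lemma 4.2.** *If the Euler limit exists, then (3.1) holds. If also $a$ or $b$ is a conserved density, then (3.2) holds.*

*Proof.* Let $F(t)=S(\kappa/t,t)$. For fixed $m$, Lemma 4.1 gives
$$\bar S^m(\kappa,t)=\frac1m\int_0^mF(t+s)\,ds+o(1).$$
As $F$ is bounded, the Cesàro means of $F$ and $\bar S^m$ differ by $o(1)$. This gives (3.1).

If $b$ is conserved, then for each $s$
$$\sup_t|S(k,t+s)-S(k,t)|\le\|\hat a\|_k\|U_s\hat b-\hat b\|_k\to0\qquad(k\to0).$$
By dominated convergence $\bar S^m(\kappa,t)-F(t)\to0$, which gives (3.2). The case of conserved $a$ is the same. ∎

The next lemma is a form of the averaging argument that gives asymptotic velocities for periodic Schrödinger operators and quantum walks [15, 16].

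**Lemma 4.3 (Averaging).** *Let $u(\varepsilon)$, $\varepsilon\ge0$, be unitaries on a Hilbert space $K$. Suppose that $\varepsilon^{-1}(u(\varepsilon)-u(0))$ is bounded in norm and converges strongly to $B$ as $\varepsilon\to0$. Let $P_1$ project onto the fixed vectors of $u(0)$. Then $A=-iP_1BP_1$ is self-adjoint, and for $h\in P_1K$*
$$u(\varepsilon)^nh\to e^{itA}h\qquad\text{as }\varepsilon\to0,\ \varepsilon n\to t,\ n\in\mathbb N .$$

*Proof.* For $g,h\in P_1K$, differentiating $\langle u(\varepsilon)g,u(\varepsilon)h\rangle=\langle g,h\rangle$ gives $\langle Bg,h\rangle+\langle g,Bh\rangle=0$. So $A=A^*$.

Let $\Sigma_m=m^{-1}\sum_{j=0}^{m-1}u(0)^j$, and let $O$ be the compact set $\{e^{isA}h:0\le s\le t+1\}$. For fixed $m$, uniformly in $g\in O$,
$$\varepsilon^{-1}\big(u(\varepsilon)^m-1\big)g=\sum_{j=0}^{m-1}u(\varepsilon)^j\,\varepsilon^{-1}\big(u(\varepsilon)-u(0)\big)g\to m\Sigma_mBg .$$
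Hence
$$\|u(\varepsilon)^mg-e^{i\varepsilon mA}g\|\le\varepsilon m(\eta_m+o(1)),\qquad\eta_m=\sup_{g\in O}\|(\Sigma_m-P_1)Bg\| .$$
Write $n=n'm+r$ with $0\le r<m$. Apply the last bound to $g=e^{i\varepsilon lmA}h$, $0\le l<n'$, and telescope. The remaining $r$ steps cost $O(\varepsilon m)$. We obtain
$$\limsup\|u(\varepsilon)^nh-e^{itA}h\|\le t\eta_m .$$
By von Neumann's ergodic theorem and compactness of $O$, $\eta_m\to0$. ∎

## 5 Proof of the Existence Theorem 3.1

We first treat correlations that vanish outside a cone. The construction is of Lax-Phillips type [13]. It is related to the Hilbert space models used in [14] to obtain boundary derivatives of analytic functions on the bidisk.

**Lemma 5.1 (Wedge decomposition).** *Let $G$ be positive definite on $\mathbb Z^2$, with $G(y,t)=0$ for $|y|>v|t|$, where $v\in\mathbb N$. There are a Hilbert space $K$, a vector $g\in K$ and a trigonometric polynomial $u(k)$, whose values are unitaries on $K$, such that*
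$$\sum_ye^{iky}G(y,t)=\langle g,u(k)^tg\rangle .$$

*Proof.* Write $G(y,t)=\langle g,T^yU^tg\rangle$ with commuting unitaries $T,U$. Define
$$\mathcal W_n=\overline{\rm span}\{T^yU^tg:\ y\ge n+v|t|\}.$$
Then $T\mathcal W_n=\mathcal W_{n+1}\subset\mathcal W_n$ and $U^{\pm1}\mathcal W_n\subset\mathcal W_{n-v}$.

Let $K=\mathcal W_0\ominus\mathcal W_1$. The spaces $T^yK$ are mutually orthogonal. We have $g\in\mathcal W_0$, and $g\perp\mathcal W_1$ because $G$ vanishes outside the cone. So $g\in K$.

Since $\mathcal W_{v+1}\subset U^{\pm1}\mathcal W_1$,
$$U^{\pm1}K\subset\mathcal W_{-v}\ominus\mathcal W_{v+1}=\bigoplus_{|y|\le v}T^yK .$$
Thus $U$ restricts to a unitary of $\bigoplus_yT^yK$. Identify $\sum_yT^yh_y$ with the $K$-valued function $\sum_ye^{-iky}h_y$. As $U$ commutes with $T$, it becomes multiplication by a trigonometric polynomial $u(k)$. This is unitary for almost every $k$, hence for all $k$.

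Finally, if $U^tg=\sum_yT^yh_y$, then $G(y,t)=\langle g,h_{-y}\rangle$. This gives the formula. ∎

*Proof of Theorem 3.1.* By Lemma 4.2 we only need the existence of the Euler limit. Lemma 4.1 gives
$$\limsup_t|\bar S^m(\kappa,t)-\bar S^m(\kappa',t)|\le C|\kappa-\kappa'|$$
with $C$ independent of $m$. It therefore suffices to treat the dense set of $\kappa=\theta n$ with $\theta>0$ and $n\in\mathbb Z^D\setminus\{0\}$.

Replacing $t$ by $\lfloor t\rfloor$ changes $\bar S^m$ by $O(1/m)+o(1)$, so we take $t$ integer. With $\bar b=\int_0^1U_s\hat b\,ds$,
$$\bar S^m(\kappa,t)=\frac1m\sum_{j=0}^{m-1}\langle\hat a,U_{t+j}\bar b\rangle_{\kappa/t}.$$
By polarisation we may replace both $\hat a$ and $\bar b$ by one linear combination $\psi$ of them. The correlations of $\psi$ satisfy (2.1) with larger constants.

Define
$$G(y,t)=\sum_{x:\,n\cdot x=y}\langle\psi,T_xU_t\psi\rangle,\qquad\text{so that}\quad\sum_ye^{iky}G(y,t)=\langle\psi,U_t\psi\rangle_{kn}.$$
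This function is positive definite on $\mathbb Z^2$, because for finitely supported $z$
$$\sum\overline{z(y,t)}\,z(y',t')\,G(y'-y,t'-t)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\Big\|\sum z(y,t)e^{-iky}U_t\psi\Big\|_{kn}^2 .$$

Let $G_{\rm out}=G\,\mathbf 1_{|y|>v|t|}$. For a large integer $v$ the sum $M=\sum_{y,t}|G_{\rm out}(y,t)|$ is finite, since $p>D+1$ in (2.1). The function $M\mathbf 1_{(0,0)}-G_{\rm out}$ has a non-negative Fourier transform, so it is positive definite. Therefore
$$G'=G-G_{\rm out}+M\mathbf 1_{(0,0)}$$
is positive definite and vanishes outside the cone.

Apply Lemma 5.1 to $G'$. As $G'-G$ is summable,
$$\langle\psi,U_t\psi\rangle_{kn}=\langle g,u(k)^tg\rangle+o(1)\qquad(t\to\infty),$$
uniformly in $k$. In the notation of Lemma 4.3, for fixed $m$,
$$\frac1m\sum_{j=0}^{m-1}\langle\psi,U_{t+j}\psi\rangle_{\kappa/t}=\langle g,u(\theta/t)^t\,\Sigma_mg\rangle+o(1).$$
By that lemma, the right side differs from $\langle g,e^{i\theta A}P_1g\rangle$ by at most $\|g\|\,\|\Sigma_mg-P_1g\|+o(1)$. Let $t\to\infty$ and then $m\to\infty$. ∎

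## 6 Proof of the Linearised Euler Equations, Theorem 3.2

The auxiliary space $K$ above might contain vectors that are not extensive observables. To close the equations on $\mathcal Q$ we need the following structure, in which $W_l(s)=e^{isX_l}$ and $X_l$ plays the role of a coordinate.

**Definition 6.1 (Position operators).** An invariant state *has position operators* if there are a Banach space $\mathcal V\subset H_\perp$ and unitary groups $W_1,\dots,W_D$ on $H_\perp$ such that:

- **(P1)** The local vectors form a dense subspace of $\mathcal V$, and $\sum_x|\langle u,T_xv\rangle|\le C\|u\|_{\mathcal V}\|v\|_{\mathcal V}$.
- **(P2)** $U_t$ and each $W_l(s)$ restrict to strongly continuous groups on $\mathcal V$.
- **(P3)** $W_l(s)T_x=e^{isx_l}T_xW_l(s)$.
- **(P4)** $s\mapsto W_l(s)^*U_1W_l(s)$ is differentiable at $0$ in the operator norm of $H_\perp$.

The groups $W_l$ need not commute with each other.

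**Proposition 6.2.** *Every admissible KMS state is space-like clustering and has position operators.*

This is proved in Sections 7 and 8.

*Proof of Theorem 3.2.*

*Step 1: operators on $H_0$.* By (P1), $\|u\|_0\le C\|u\|_{\mathcal V}$, and $H_0$ is also the completion of $\mathcal V$. Let $\mathfrak B$ be the algebra of bounded operators on $H_\perp$ that commute with all $T_x$ and are bounded on $\mathcal V$. For $Y\in\mathfrak B$, the second expression in (2.2) gives
$$\|Yu\|_0\le\|Y\|\,\|u\|_0 ,\tag{6.1}$$
where $\|Y\|$ is the norm on $H_\perp$. So $Y$ induces an operator $[Y]$ on $H_0$, and $Y\mapsto[Y]$ is a contractive homomorphism.

Put
$$W(k)=W_1(k_1)\cdots W_D(k_D),\qquad U_t(k)=W(k)^*U_tW(k)\in\mathfrak B .$$
Each $[U_t(k)]$ is a contraction with a contractive inverse, hence unitary. By (P2) it is jointly strongly continuous in $(t,k)$.

By (P3), $\langle u,v\rangle_k=\langle W(k)^*u,W(k)^*v\rangle_0$. Also $W(k)^*\hat a\to\hat a$ in $\mathcal V$. Consequently
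$$S_{a,b}(k,t)=\langle\hat a,[U_t(k)]\hat b\rangle_0+o(1)\qquad(k\to0),\tag{6.2}$$
uniformly in $t$.

*Step 2: differentiability.* Write $\mathrm{Ad}_l(s)Y=W_l(s)^*YW_l(s)$ and $Y_l(s)=s^{-1}(\mathrm{Ad}_l(s)U_1-U_1)\in\mathfrak B$. By (P4) and (6.1), $[Y_l(s)]$ converges in norm to some $B_l$ as $s\to0$. Telescoping gives
$$U_1(k)-U_1=\sum_{l:\,k_l\ne0}k_l\,\gamma_{l,k}\big(Y_l(k_l)\big),\qquad\gamma_{l,k}=\mathrm{Ad}_D(k_D)\cdots\mathrm{Ad}_{l+1}(k_{l+1}).$$
The maps $\gamma_{l,k}$ preserve $\mathfrak B$ and the operator norm. Replacing $Y_l(k_l)$ by $Y_l(s)$, for a fixed small $s$, therefore causes a small error in norm. For this fixed $s$, (P2) gives $[\gamma_{l,k}(Y_l(s))]\to[Y_l(s)]$ strongly as $k\to0$. It follows that $\varepsilon^{-1}([U_1(\varepsilon\kappa)]-[U_1])$ is bounded and converges strongly to $\sum_l\kappa_lB_l$.

*Step 3: averaging.* Let $P_1$ project onto the fixed vectors of $[U_1]$, and let $\tilde A_l=-iP_1B_lP_1$. By Lemma 4.3 these operators are self-adjoint, and
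$$[U_n(\varepsilon\kappa)]h\to e^{it\kappa\cdot\tilde A}h\qquad(h\in P_1H_0,\ \varepsilon n\to t).$$
For fixed $s$, $[U_s(\varepsilon\kappa)]$ commutes with $[U_n(\varepsilon\kappa)]$ and converges strongly to $[U_s]$. So $[U_s]$ commutes with $e^{it\kappa\cdot\tilde A}$ on $P_1H_0$. Hence each $\tilde A_l$ preserves $\mathcal Q$, and we let $A_l$ be its restriction.

For $h\in\mathcal Q$ we have $[U_s(\varepsilon\kappa)]h\to h$, uniformly in $s\in[0,1]$. Therefore
$$[U_{t/\varepsilon}(\varepsilon\kappa)]h\to e^{it\kappa\cdot A}h\qquad(h\in\mathcal Q,\ t>0).\tag{6.3}$$
By (6.2),
$$\bar S^m_{a,b}(\kappa,t)=\langle\hat a,[U_t(\kappa/t)]\,b_m\rangle_0+o(1),\qquad b_m=\frac1m\int_0^m[U_s]\hat b\,ds .$$
Von Neumann's theorem gives $b_m\to P\hat b$. Together with (6.3) this proves (3.3). The $A_l$ are unique because the vectors $P\hat a$ are dense in $\mathcal Q$.

*Step 4: currents.* Integrating (3.4) gives
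$$S_{a,q}(k,t)-S_{a,q}(k,0)=\sum_l(1-e^{-ik_l})\int_0^tS_{a,j_l}(k,s)\,ds .$$
At $k=0$ this shows $\hat q\in\mathcal Q$.

Now take $k=\varepsilon\kappa$ and time $t/\varepsilon$. Shifting the interval of integration by at most $m$ changes the right side by $O(\varepsilon m)$. Using (6.2), we may thus replace $\hat j_l$ by its time average over $[0,m]$. We may then replace this average by $P\hat j_l$, with an error that vanishes as $m\to\infty$. By (6.3) and dominated convergence,
$$\langle\hat a,(e^{it\kappa\cdot A}-1)\hat q\rangle_0=i\sum_l\kappa_l\int_0^t\langle\hat a,e^{is\kappa\cdot A}P\hat j_l\rangle_0\,ds .$$
Differentiating at $t=0$ gives $A_l\hat q=P\hat j_l$. ∎

*Proof of Corollary 3.3.* Write $\varphi(v)=\int\tilde\varphi(\kappa)e^{i\kappa v}d\kappa$. Then (3.5) follows from (3.2), (3.3) and dominated convergence.

Let $I_t=\int_0^tU_s\hat j\,ds$. We have
$$\frac1t\|I_t\|^2=\int_{|\kappa|<\pi t}\frac{d\kappa}{2\pi}\,t^{-2}\|I_t\|^2_{\kappa/t},\qquad|1-e^{-ik}|\,\|I_t\|_k=\|(U_t-1)\hat q\|_k .$$
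Since also $\|I_t\|_k\le Ct$, the integrand is at most $C\min(1,\kappa^{-2})$. By (3.2) and (3.3) it converges to $2\kappa^{-2}\langle\hat q,(1-\cos\kappa A)\hat q\rangle_0$. Now use $\int\kappa^{-2}(1-\cos\kappa v)\,d\kappa=\pi|v|$. ∎

*Proof of Theorem 3.4.* Replace $T_x$ by $e^{ik_0\cdot x}T_x$ and $U_t$ by $e^{-i\nu t}U_t$. Sections 4 and 5 and Steps 1–3 use only the group law, (2.1) and (P1)–(P4). None of these is affected. ∎

## 7 Position operators for chains at every temperature

In this section and the next we use right multiplication, $r(b)\,a\Omega=ab\,\Omega$. Let $J$ be the modular conjugation of the KMS state. If $b$ is analytic for $\sigma$ in a neighbourhood of the strip $|\mathrm{Im}\,z|\le1$, modular theory [10] gives
$$r(b)=J\sigma_{i/2}(b^*)J,\qquad r(b)^*=J\sigma_{-i/2}(b)J,\qquad r(b)^*a\Omega=a\,\sigma_i(b^*)\Omega .\tag{7.1}$$
In particular, $r(b)$ is bounded and commutes with left multiplications.

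Now let $D=1$. Space-like clustering follows from the Lieb-Robinson bound and fact (A2) of the Appendix.

Let $\mathfrak U_\infty$ be the $*$-algebra of all $a$ with $\mathrm{dist}(a,\mathfrak U_{[-n,n]})=O(e^{-Mn})$ for every $M$. It contains the inverses of its invertible elements, because inversion is locally Lipschitz.

Let $\Pi_n$ be the projection of $H_\perp$ onto the closure of $\{\hat b:b\in\mathfrak U_{\ge n}\}$. The invertibility argument in the next proof follows [12].

**Lemma 7.1.** *There are linear maps $\Theta_n:\mathfrak U\to\mathfrak U_{\ge n}$, bounded uniformly in $n$ and preserving $\mathfrak U_\infty$, such that $\Pi_n\hat a=\widehat{\Theta_na}$.*

*Proof.* By translation invariance, take $n=0$. Let $\sigma^0$ be the dynamics obtained by removing the terms of $\beta\Psi$ that couple $\{x<0\}$ to $\{x\ge0\}$. Let $\omega^0=\omega_-\otimes\omega_+$ be a product of KMS states for the two halves. By (A2) and (A3),
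$$\omega(a)=\omega^0(a\Gamma_i)/\omega^0(\Gamma_i),\qquad\Gamma_i=\sigma^0_{i/2}(\Gamma_{i/2}^*\Gamma_{i/2}).$$

The conditional expectation $\mathbb E=\omega_-\otimes\mathrm{id}$ preserves $\mathfrak U_\infty$ and commutes with $\sigma^0$. The element $F=\mathbb E(\Gamma_{i/2}^*\Gamma_{i/2})\in\mathfrak U_\infty$ satisfies $F\ge\|\Gamma_{i/2}^{-1}\|^{-2}$, so $F^{-1}\in\mathfrak U_\infty$. By (A1), $\mathbb E(\Gamma_i)=\sigma^0_{i/2}(F)$ has the inverse $\sigma^0_{i/2}(F^{-1})\in\mathfrak U_\infty\cap\mathfrak U_{\ge0}$.

Set $\Theta_0a=\mathbb E(a\Gamma_i)\,\mathbb E(\Gamma_i)^{-1}$. For $b\in\mathfrak U_{\ge0}$,
$$\omega^0\big(b\,(\Theta_0a)\,\Gamma_i\big)=\omega_+\big(b\,\mathbb E(a\Gamma_i)\big)=\omega^0(ba\Gamma_i).$$
Thus $\omega(b\,\Theta_0a)=\omega(ba)$ for all such $b$, which is the claim. ∎

*Proof of Proposition 6.2 for $D=1$.* For $a\in\mathfrak U_{[-m,m]}$ we have $\Pi_{-m}\hat a=\hat a$. By Lemma 7.1 and (A2),
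$$\|\Pi_n\hat a\|^2=\langle\widehat{\Theta_na},\hat a\rangle\le C\|a\|^2e^{-\gamma(n-m)}\qquad(n>m).\tag{7.2}$$
So the mutually orthogonal projections $\Delta_n=\Pi_n-\Pi_{n+1}$ sum to the identity of $H_\perp$. Define
$$X=\sum_nn\Delta_n,\qquad W(s)=e^{isX},\qquad\mathcal V=\mathrm{Dom}(X)\text{ with the graph norm}.$$
Property (P3) follows from $T_x\Delta_nT_x^*=\Delta_{n+x}$.

*Property (P1).* We have
$$\sum_x|\langle u,T_xv\rangle|\le\sum_n\|\Delta_nu\|\sum_n\|\Delta_nv\|\le C\|u\|_{\mathcal V}\|v\|_{\mathcal V}.$$
By (7.2), $\|\hat a\|_{\mathcal V}\le C(1+m)\|a\|$ for $a\in\mathfrak U_{[-m,m]}$. Hence the $\mathcal V$-closure of the local vectors contains $\mathcal D=\{\hat a:a\in\mathfrak U_\infty\}$. By Lemma 7.1, $\Delta_n\mathcal D\subset\mathcal D$. The two norms are equivalent on $\Delta_nH_\perp$, so the closure contains every $\Delta_nH_\perp$. It is therefore all of $\mathcal V$.

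*Properties (P2) and (P4).* Since $\|\delta a\|\le C(1+m)\|a\|$ on $\mathfrak U_{[-m,m]}$, we have $\mathcal D\subset\mathrm{Dom}(L)$. By (A1), $\mathcal D$ is invariant under $U_t$, so it is a core for $L$ on $H_\perp$.

Let $h_n$ be the sum of the terms of $\Phi$ that couple $\{x<n\}$ to $\{x\ge n\}$. For $a\in\mathfrak U_\infty\cap\mathfrak U_{\ge n}$ we have $\delta a\in\mathfrak U_{\ge n-R}$ and $\delta a-i[h_n,a]\in\mathfrak U_{\ge n}$. Hence
$$(1-\Pi_{n-R})L\hat a=0,\qquad\|(1-\Pi_n)L\hat a\|\le\|h_n-r(h_n)\|\,\|\hat a\|\le C\|\hat a\| .$$
So for $l<n$ the blocks $\Delta_lL\Delta_n$, defined on $\mathcal D$, are uniformly bounded, and they vanish if $n-l>R$. The blocks with $l>n$ are their adjoints. The operators
$$L_j=\sum_n\Delta_{n+j}L\Delta_n,\qquad0<|j|\le R,$$
are thus bounded on $H_\perp$ and on $\mathcal V$, with $L_j^*=L_{-j}$.

The self-adjoint operator $L_0=L-\sum_{j\ne0}L_j$ commutes with each $\Delta_n$ on the core $\mathcal D$. Hence $e^{itL_0}$ commutes with $X$, and it is a strongly continuous group on $\mathcal V$. So is its bounded perturbation $U_t$, and so is $W(s)$. This proves (P2). Finally,
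$$W(s)^*LW(s)=L_0+\sum_{j\ne0}e^{-isj}L_j ,$$
and the Dyson series gives (P4). ∎

## 8 Position operators at high temperature in any dimension

For $D\ge2$, infinitely many interaction terms cross the boundary of a half-space, and the previous argument fails. We use instead the logarithm of an exponentially weighted Dirichlet form. The static estimates below adapt the method of Bakry-Émery and Helffer-Sjöstrand [17, 18]. For Dirichlet forms of quantum spin systems, see [19].

### 8.1 Local gradients

Let $w_{y\alpha}$, $1\le\alpha\le N^2$, be the Weyl (clock and shift) unitaries at site $y$. The map $a\mapsto N^{-2}\sum_\alpha w_{y\alpha}aw_{y\alpha}^*$ is the normalised partial trace at $y$. Call a finite tensor product of Weyl unitaries a *string*. Let $\|a\|_1$ be the $l_1$ norm of the coefficients of $a$ in the basis of strings. This norm is submultiplicative and dominates $\|a\|$.

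Let $R'\ge1$ bound the range of $\Psi$, and let $w$ be a Weyl unitary at $y$ or its adjoint. At most $C^nn!$ nested commutators of order $n$ of $w$ with terms of $\Psi$ are non-zero. So there is $C_0=C_0(\Psi)$ such that, for $|z|\le1$,
$$\sigma_z(w)=w+\sum_{n\ge1}w^{(n)},\qquad\|w^{(n)}\|_1\le(C_0\beta)^n,\tag{8.1}$$
where $w^{(n)}$ is supported within distance $nR'$ of $y$. We require $C_0\beta_0e^{R'}\le1/3$. Then $\|r(w)\|\le2$ by (7.1), and $r(b)$ is bounded for every local $b$.

Define bounded operators on $H$ by
$$\partial_b=b-r(b),\qquad\partial_{y\alpha}=\partial_{w_{y\alpha}},\qquad m_y=\sum_\alpha\partial_{y\alpha}^*\partial_{y\alpha},$$
and write $|\nabla_yu|^2=\langle u,m_yu\rangle$. Note that $\partial_b\,a\Omega=[b,a]\Omega$ and $m_y\Omega=0$.

For $y\ne z$ the operators $\partial_{y\alpha}$ and $\partial_{z\alpha'}$ commute. By (7.1) and (8.1),
$$\epsilon_{yz}:=\sum_{\alpha,\alpha'}\|[\partial_{y\alpha},\partial_{z\alpha'}^*]\|=\sum_{\alpha,\alpha'}\|[r(w_{y\alpha}),r(w_{z\alpha'})^*]\|\le2N^4\sum_{n\ge|y-z|/R'}(n+1)(C_0\beta)^n .$$
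We fix $\beta_0>0$ so small that, in addition,
$$\sum_{z\ne y}\epsilon_{yz}e^{|y-z|}\le\tfrac12 .\tag{8.2}$$

**Lemma 8.1.** *For $u\in H$:*

1. $\|m_yu\|\ge|\nabla_yu|$.
2. $\mathrm{Re}\langle m_yu,m_zu\rangle\ge-\epsilon_{yz}|\nabla_yu|\,|\nabla_zu|$ *for* $y\ne z$.
3. *If $u\in H_\perp$ and $|\nabla_yu|=0$ for all $y$, then $u=0$.*

*Proof.* (1) The operator $E_y=N^{-2}\sum_\alpha w_{y\alpha}r(w_{y\alpha}^*)$ implements the partial trace at $y$, so it maps into $\ker m_y$. Also $1-E_y=-N^{-2}\sum_\alpha r(w_{y\alpha}^*)\partial_{y\alpha}$. Therefore
$$\mathrm{dist}(u,\ker m_y)\le\tfrac2N|\nabla_yu|\le|\nabla_yu| .$$
So $m_y$ has no spectrum in $(0,1)$, and $m_y^2\ge m_y$.

(2) Commuting $\partial_{y\alpha}$ past $\partial^*_{z\alpha'}$ gives
$$\langle m_yu,m_zu\rangle=\sum_{\alpha,\alpha'}\Big(\|\partial_{y\alpha}\partial_{z\alpha'}u\|^2+\langle\partial_{y\alpha}u,[\partial_{y\alpha},\partial^*_{z\alpha'}]\partial_{z\alpha'}u\rangle\Big).$$

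(3) We argue as in the high temperature uniqueness proof [10, Proposition 6.2.45]. Let $\phi(a)=\langle u,a\Omega\rangle$. Since $u$ is orthogonal to the range of $\partial_{y\alpha}^*$, (7.1) gives
$$\phi(a)=\phi\big(w_{y\alpha}\,a\,\sigma_i(w_{y\alpha}^*)\big).$$
If $a$ is a string that is traceless at $y$, averaging over $\alpha$ yields
$$\phi(a)=N^{-2}\sum_\alpha\phi\big(w_{y\alpha}\,a\,(\sigma_i(w_{y\alpha}^*)-w_{y\alpha}^*)\big).$$
Let $s\le\|u\|$ be the supremum of $|\phi|$ over strings. As $\phi(1)=0$, (8.1) gives $s\le s/2$. So $\phi=0$ and $u=0$. ∎

### 8.2 Weighted estimates

Call $f:\mathbb Z^D\to(0,\infty)$ a *weight* if $f(y)\le e^{|y-z|}f(z)$ for all $y,z$. For any positive $f$, put
$$\mathcal E_f(u)=\sum_yf(y)|\nabla_yu|^2 .$$
On its maximal domain in $H_\perp$ this form is closed and densely defined. Let $M_f$ be the associated self-adjoint operator. It is injective by Lemma 8.1(3), and bounded if $f$ is summable.

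Every weight $f$ is the increasing limit of the summable weights $f_n=\min(f,ne^{-|y|})$. By monotone convergence of forms [21, Theorem S.14], $M_{f_n}\to M_f$ in the strong resolvent sense.

**Lemma 8.2 (Clustering).** *Let $f$ be a weight, $g$ a summable weight, $u,v\in H_\perp$ and $u_t=e^{-tM_g}u$. Then, whenever the right sides are finite,*
$$\mathcal E_f(u_t)+\int_0^t\mathcal E_{fg}(u_s)\,ds\le\mathcal E_f(u),\tag{8.3}$$
$$|\langle u,v\rangle|\le2\,\mathcal E_f(u)^{1/2}\mathcal E_{1/f}(v)^{1/2}.\tag{8.4}$$

*Proof.* First let $f$ be summable. We have
$$f(y)g(z)\le e^{|y-z|}\sqrt{(fg)(y)\,(fg)(z)} .$$
Lemma 8.1, (8.2) and the Schur test then give $\mathrm{Re}\langle M_fu,M_gu\rangle\ge\frac12\mathcal E_{fg}(u)$. Hence $\frac d{dt}\mathcal E_f(u_t)\le-\mathcal E_{fg}(u_t)$, which is (8.3). For general $f$, apply this to $f_n$ and use monotone convergence.

As $M_g$ is injective, $e^{-tM_g}\to0$ strongly. So $\langle u,v\rangle=2\int_0^\infty\langle u_t,M_gv_t\rangle\,dt$. The integrand is bounded in modulus by $\mathcal E_{fg}(u_t)^{1/2}\mathcal E_{g/f}(v_t)^{1/2}$. The Cauchy-Schwarz inequality in $t$, and (8.3) for $f$ and $1/f$, give (8.4). ∎

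**Lemma 8.3 (Light-cone).** *There is $C_1$ such that $\mathcal E_f(U_tu)\le e^{2C_1|t|}\mathcal E_f(u)$ for all weights $f$ and all $u\in H_\perp$.*

*Proof.* The Leibniz rule $\partial_{bb'}=b\,\partial_{b'}+r(b')\partial_b$ gives, for local $b$,
$$\|\partial_bu\|\le C_b\sum_{z\in\operatorname{supp}b}|\nabla_zu| .$$
Let $w=w_{y\alpha}$. As $\delta$ is a derivation, $iL\partial_w-\partial_w\,iL=\partial_{\delta w}$ on the vectors $a\Omega$ with $a$ local. These are analytic for $L$ and form a core. Both $\partial_w$ and $\partial_{\delta w}$ are bounded, so
$$U_{-t}\partial_wU_t=\partial_w-\int_0^tU_{-s}\partial_{\delta w}U_s\,ds .$$
Therefore
$$|\nabla_yU_tu|\le|\nabla_yu|+C\Big|\int_0^t\sum_{|z-y|\le R}|\nabla_zU_su|\,ds\Big| .$$
Take the norm in $l_2(f_n)$, apply Gronwall's lemma, and let $n\to\infty$. ∎

### 8.3 Proof of Proposition 6.2 for $D\ge2$

Let $\rho(y)=e^{|y|}$. By (8.4) with $f=1$, $\|u\|^2\le2\mathcal E_\rho(u)$. So the domain of $\mathcal E_\rho$ is a Hilbert space with norm $\mathcal E_\rho^{1/2}$. Let $\mathcal V$ be the closure of the local vectors in it. We use two elementary facts.

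(a) If $b$ is supported in $\{|y|\le\ell\}$, then $\|\hat b\|_{\mathcal V}\le Ce^{\ell}\|b\|$.

(b) If a bounded sequence in $\mathcal V$ converges in $H$, then its limit lies in $\mathcal V$ and it converges weakly in $\mathcal V$.

Define
$$W_l(s)=M^{is},\qquad M=M_f,\quad f(y)=e^{y_l}.$$

*Properties (P1) and (P3).* We have $|\nabla_yT_xv|=|\nabla_{y-x}v|$. This gives $T_xMT_x^*=e^{-x_l}M$, which is (P3). Together with (8.4) for the weight $\rho$, it also gives
$$|\langle u,T_xv\rangle|\le2e^{-|x|/2}\|u\|_{\mathcal V}\|v\|_{\mathcal V}.$$
This proves (P1). With Lemma 8.3 it yields $|\langle\hat a,T_xU_t\hat b\rangle|\le Ce^{C_1|t|-|x|/2}$, so the state is space-like clustering.

*Property (P2) for $U_t$.* By (a), for local $a$ the series $U_t\hat a=\sum_nt^n\widehat{\delta^na}/n!$ converges in $\mathcal V$ when $|t|<t_0$, with $t_0>0$ independent of $a$. Lemma 8.3 and the group law then show that $U_t$ is a strongly continuous group on $\mathcal V$.

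*Property (P2) for $W_l$.* Commuting $\partial_{z\alpha}$ past $m_y$, and setting $\epsilon_{yy}=0$, we get
$$|\nabla_zm_yu|\le\|m_y\|\,|\nabla_zu|+\epsilon_{yz}|\nabla_yu| .$$
By (8.2), $\mathcal E_\rho(m_yu)\le C\mathcal E_\rho(u)$, uniformly in $y$. For local $a$, (7.1) and (8.1) express $m_y\hat a$ as a series of local vectors. By (a) and $C_0\beta e^{R'}\le1/3$, this series converges in $\mathcal V$. So the $m_y$ are uniformly bounded operators on $\mathcal V$.

It follows that $M_g$ is bounded on $\mathcal V$ for every summable weight $g$. By (8.3), $e^{-tM_g}$ is a contraction on $\mathcal V$. Thus $M_g$ is accretive on $\mathcal V$, and $(1-M_g)(1+M_g)^{-1}$ is a contraction on $\mathcal V$. Taking $g=f_n$ and using (b), we find that
$$\mathcal C=(1-M)(1+M)^{-1}$$
is a contraction on $\mathcal V$.

We now derive Kato's bound on imaginary powers [20]. By von Neumann's inequality for contractions, $\|p(\mathcal C)\|_{\mathcal V\to\mathcal V}\le\sup_{|z|\le1}|p(z)|$ for every polynomial $p$. The function $((1-z)/(1+z))^{is}$ is analytic on the open unit disc and bounded there by $e^{\pi|s|/2}$. Its Fejér polynomials $p_n$ obey the same bound and converge to it pointwise.

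On $H_\perp$, the operator $\mathcal C$ is a self-adjoint contraction without the eigenvalues $\pm1$. So $p_n(\mathcal C)\to M^{is}$ strongly. By (b), $M^{is}$ preserves $\mathcal V$, with norm at most $e^{\pi|s|/2}$. As $s\to0$, $M^{is}u\to u$ weakly in $\mathcal V$ by (b), and this norm bound makes the convergence strong.

*Property (P4).* Let $M'=U_1MU_1^*$, so that
$$W_l(s)^*U_1W_l(s)=M^{-is}M'^{\,is}U_1 .$$
By Lemma 8.3, $M$ and $M'$ have the same form domain, and $e^{-2C_1}M\le M'\le e^{2C_1}M$.

Let $u$ and $v$ have compact spectral support in $(0,\infty)$, for $M$ and $M'$ respectively. The function
$$z\mapsto\langle M^{-\bar z}u,M'^{\,z}v\rangle$$
is entire and bounded on the strip $|\mathrm{Re}\,z|\le\frac12$. On the two edges, the form inequalities bound it by $e^{C_1}\|u\|\|v\|$. By the three lines theorem this bound holds on the whole strip.

Such $u$ and $v$ are dense. So $M^{-is}M'^{\,is}$ is the value at $z=is$ of a bounded analytic operator-valued function on the open strip. In particular, it is differentiable in norm. ∎

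## Appendix: KMS states of chains

We use the following known results for $D=1$.

**(A1)** [11]; see also [12]. Let $\alpha$ be the dynamics of a finite range interaction with uniformly bounded terms. Local observables are entire analytic for $\alpha$. Given $M$ and a bounded set of $z\in\mathbb C$, there is $C$ such that, for all $m,n\ge0$ and $b\in\mathfrak U_{[-m,m]}$,
$$\|\alpha_zb\|\le C^{m+1}\|b\|,\qquad\mathrm{dist}\big(\alpha_zb,\mathfrak U_{[-m-n,m+n]}\big)\le C^{m+1}e^{-Mn}\|b\| .$$
Summing over successive local approximations shows that the elements of $\mathfrak U_\infty$ are entire analytic, and that each $\alpha_z$ is an algebra automorphism of $\mathfrak U_\infty$.

**(A2)** [10, 11, 22]. The $(\sigma,1)$-KMS state is unique. There are $C,\gamma>0$ such that
$$|\omega(ab)-\omega(a)\omega(b)|\le C\|a\|\|b\|e^{-\gamma n}\qquad(a\in\mathfrak U_{\le0},\ b\in\mathfrak U_{\ge n},\ n\ge1).$$

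**(A3)** [10, Section 5.4.1]. Let $\sigma$ be the perturbation of $\sigma^0$ by a local $h=h^*$, and let $\omega^0$ be $(\sigma^0,1)$-KMS. Let $\Gamma_z$ solve $\Gamma_z'=i\Gamma_z\sigma^0_z(h)$ with $\Gamma_0=1$. Then
$$\Gamma_{z+z'}=\Gamma_z\sigma^0_z(\Gamma_{z'}),\qquad\Gamma_z^*=\Gamma_{\bar z}^{-1},$$
and $a\mapsto\omega^0(a\Gamma_i)/\omega^0(\Gamma_i)$ is a $(\sigma,1)$-KMS state. The two identities imply $\Gamma_i=\sigma^0_{i/2}(\Gamma_{i/2}^*\Gamma_{i/2})$. By (A1) and the Dyson series, $\Gamma_z\in\mathfrak U_\infty$.
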